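# Single-Sweep and Size-Independent Contraction of a Non-Convex Decomposition Algorithm for Real-Time and Distributed NMPC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decomposition scheme of Hours and Jones tracks the solution of a parametric non-convex program by applying $M$ projected Gauss–Seidel sweeps and one multiplier update per sampling instant. Its original analysis gives contraction for polynomial data and very large $M$. Here, with a prescribed primal step-size, contraction is proven for every $M\geq1$ and any number of blocks. The data need only be twice continuously differentiable, and strict complementarity is not assumed. For uniformly regular sparse programs, the rate is independent of the dimension, and the effect of a parameter change decays exponentially in time and in graph distance. On graphs of polynomial growth, the admissible initial error and parameter variation per component are also independent of the dimension. Two examples show that the conditions on the step-size and on the growth of the graph cannot be dropped.

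## I. Introduction

In distributed Nonlinear Model Predictive Control (NMPC), only a few rounds of communication fit into a sampling period. The underlying Nonlinear Program (NLP) is therefore never solved exactly, and one needs to know whether the iterates stay close to its moving solution. Building on [2], Hours and Jones [1] studied a scheme made of $M$ alternating projected gradient sweeps on the augmented Lagrangian, followed by one dual update. For polynomial data and strongly regular solutions, their main theorem bounds the new primal-dual error by a multiple of the parameter change plus the previous error times

$$
C(1+\rho\lambda_G)\Big(1+\frac{\lambda_B\lambda_H}{\rho}\Big)M^{-\psi}+\frac{\lambda_B\lambda_H}{\rho},\qquad \psi=\frac1{d_L(3d_L-3)^{n-1}-2}. \tag{1}
$$

Here $\rho$ is the penalty, $d_L$ is the degree of the augmented Lagrangian, $n$ is the number of variables, and $C,\lambda_G,\lambda_B,\lambda_H$ are problem constants. Once the coefficient of $M^{-\psi}$ exceeds a fixed number larger than one, making (1) smaller than one takes a number of sweeps that is doubly exponential in $n$.

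Later work has relaxed this requirement for other algorithms. The decentralised real-time iteration of [3] converges linearly, given strict complementarity and sufficiently many inner iterations on each quadratic sub-problem. The method of [4] takes one step per instant, but it needs an additional convexity condition, and its error bound contains a regularisation bias. Regularised flows in continuous time are treated in [5]. For static problems, local linear convergence is known for the linearised augmented Lagrangian method on convex programs [6], and for two-block ADMM with linear coupling and exact sub-problem solutions [7]. It is also known without constraint qualifications when the inner problems are solved to a controlled accuracy [8].

A second difficulty concerns the size of the network. The results above require the error to be small in a Euclidean norm. If $n$ components are perturbed at once, each may then move only by $O(n^{-1/2})$. Exponential decay of sensitivity, with constants uniform in the graph, is known for exact solutions near a reference point [9], and it underlies overlapping decomposition methods [10]. The scalability of real-time iterations has been studied numerically in [11].

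This paper addresses both difficulties. Theorem 1 gives the contraction factor $1-\kappa M/(M+c)$ for every $M\geq1$, where $1/c$ is the primal step-size and $\kappa>0$. It also replaces the power of $M$ in (1) by an exponential. Both estimates hold in spatially weighted norms, with constants that do not depend on the dimension. To the best of our knowledge, neither contraction for an arbitrary number of sweeps nor a size-independent component-wise tracking guarantee was previously available for such non-convex programs. The result is local, and it uses a fixed step-size where [1] uses backtracking. Proposition 2 shows that the backtracking test alone cannot guarantee contraction for any given $M$.

Two classical ideas enter the proof: the primal-dual distance of the proximal method of multipliers [12], and conjugation by exponential weights [13]. They are combined with an estimate for the last sweep that is uniform in $M$, and with the observation that weights commute with projections onto boxes, up to a rescaling of the box.

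Sections II and III fix the notation and the algorithm. Section IV analyses an auxiliary quadratic program, and Section V derives the contraction inequality from it. Section VI discusses the choice of parameters, and Section VII gives the two examples.

## II. Background

The Euclidean and spectral norms are written $\|\cdot\|$. The projection onto a closed convex set $K$ is $\pi_K$, and its normal cone is $\mathcal N_K$. By Schur's test, a matrix whose absolute row and column sums are at most $b$ has norm at most $b$.

Components of vectors are indexed by vertices of a finite connected graph with distance $\operatorname{dist}$.

**Definition 1 (Admissible weights).** A positive vector $\omega$ is *$\theta$-admissible* if $\omega_i\le e^\theta\omega_j$ for all adjacent $i,j$. We write $\Omega=\operatorname{diag}(\omega)$ and $\|v\|_\omega=\|\Omega v\|$, using for each vector the weights of its own components.

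Constant weights are admissible, and so are the weights $\omega^i_j=e^{-\theta\operatorname{dist}(i,j)}$. Define

$$
\|v\|_{[\theta]}:=\max_i\|v\|_{\omega^i},\qquad \Gamma(\theta)^2:=\max_i\sum_je^{-2\theta\operatorname{dist}(i,j)} .
$$

The norm $\|v\|_{[\theta]}$ is non-increasing in $\theta$, and

$$
\|v\|_\infty\le\|v\|_{[\theta]}\le\min\{\|v\|,\ \Gamma(\theta)\|v\|_\infty\}. \tag{2}
$$

If balls of radius $R$ contain at most a fixed polynomial in $R$ vertices, then $\Gamma(\theta)$ is bounded independently of the size of the graph. This covers chains, grids, and their products with a prediction horizon.

## III. Tracking time-dependent distributed nonlinear programs

### A. Problem formulation

Consider

$$
\underset{z\in\mathcal Z}{\text{minimise}}\ J(z,s)\quad\text{s.t.}\quad G(z,s)=0, \tag{3}
$$

where $\mathcal Z=\prod_{j=1}^n\mathcal Z_j$ is a product of closed intervals, $G$ takes values in $\mathbb R^m$, and $s$ is a parameter. Other inequality constraints can be expressed through slack variables. Let $w=(z,\mu)$, $x=(w,s)$ and

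$$
F(x)=\begin{bmatrix}F_z(x)\\ G(z,s)\end{bmatrix},\qquad F_z(x)=\nabla_zJ(z,s)+\nabla_zG(z,s)^\top\mu .
$$

The components of $F$ are indexed like those of $w$. A point $x^*=(w^*,s^*)$ is a *KKT pair* if $G(z^*,s^*)=0$ and $\nu^*:=-F_z(x^*)\in\mathcal N_{\mathcal Z}(z^*)$.

**Assumption 1 (Sparsity and smoothness).** The functions $J$ and $G$ are $C^2$. The scalar components of $x$ are the vertices of a connected graph of degree at most $\Delta-1$, and $F_i$ depends only on the $x_j$ with $\operatorname{dist}(i,j)\le1$. On a set $\mathcal X$,

$$
|\partial_jF_i(x)|\le h/\Delta,\qquad|\partial_jF_i(x)-\partial_jF_i(x')|\le\varpi(\|x-x'\|_\infty),
$$

where $\varpi$ is non-decreasing and $\varpi(t)\to0$ as $t\to0$.

**Remark 1.** Every single $C^2$ program satisfies Assumption 1 on any compact $\mathcal X$, with the complete graph. For a family of sparse programs, $\Delta$, $h$ and $\varpi$ describe only the local interactions.

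### B. The decomposition scheme

Let $L_\rho=J+\mu^\top G+\frac\rho2\|G\|^2$. The components of $z$ are partitioned arbitrarily into $P$ ordered groups.

**Algorithm 1.** Given $\bar w_k=(\bar z_k,\bar\mu_k)$ and $s_{k+1}$, set $z\leftarrow\bar z_k$.

1. *Primal loop.* Repeat the following sweep $M$ times. For each group in turn, update simultaneously for all $j$ in that group
$$z_j\leftarrow\pi_{\mathcal Z_j}\big(z_j-c^{-1}\partial_{z_j}L_\rho(z,\bar\mu_k,s_{k+1})\big).$$
2. *Dual update.* Set $\bar z_{k+1}=z$ and $\bar\mu_{k+1}=\bar\mu_k+\rho\,G(z,s_{k+1})$.

We write $\bar w_{k+1}=\Phi_M(\bar w_k,s_{k+1})$. This is the scheme of [1] with the curvature coefficient held at $c$. The map $\Phi_M$ is continuous, and KKT points at $s$ are fixed points of $\Phi_M(\cdot,s)$.

## IV. Theoretical tools: Uniform regularity and an auxiliary quadratic program

### A. Uniformly regular KKT pairs

Fix $\epsilon,\gamma,\rho_0>0$ and $0<\sigma\le h$. At a KKT pair $x^*$, let $H=\partial_zF_z(x^*)$, $A=\nabla_zG(z^*,s^*)$ and

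$$
\mathcal I=\{j:|\nu_j^*|\ge\epsilon\},\qquad\mathcal F=\{j:[z_j^*-\epsilon,z_j^*+\epsilon]\subseteq\mathcal Z_j\},\qquad E=\{v:v_{\mathcal I}=0\}.
$$

Note that $\nu^*_{\mathcal F}=0$, so $\mathcal I$ and $\mathcal F$ are disjoint. No condition is placed on the remaining bounds, which may be degenerate or about to switch.

**Definition 2 (Regular pair).** A KKT pair $x^*$ is *regular* if $\mathcal X$ contains the $\|\cdot\|_\infty$-ball of radius $\epsilon$ around it and, for all $v\in E$ and $y\in\mathbb R^m$,

$$
\langle v,Hv\rangle+\rho_0\|Av\|^2\ge\sigma\|v\|^2,\qquad\|(A^\top y)_{\mathcal F}\|\ge\gamma\|y\|. \tag{4}
$$

We call $\Delta,h,\varpi,\epsilon,\sigma,\gamma,\rho_0$ the *local constants*. They include neither $n$, $m$, $P$ nor $M$.

**Lemma 1.** *There is $t_0>0$, depending only on the local constants, such that every KKT pair within $\|\cdot\|_\infty$-distance $t_0$ of a regular pair is regular with $\epsilon,\sigma,\gamma$ halved.*

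*Proof.* Take $\max\{1,h\}t_0\le\epsilon/2$. The components of $z^*$ and $\nu^*$ then move by at most $\epsilon/2$, so the new sets $\mathcal I$ and $\mathcal F$ contain the old ones. The matrices $H$ and $A$ move by at most $\Delta\varpi(t_0)$ in norm. Hence (4) persists with halved constants for small $t_0$. ∎

**Remark 2.** For a local minimiser, strong regularity [16] is equivalent to linear independence of the active constraints together with the strong second-order sufficient condition [17]. This is the setting of [1]. By Finsler's lemma, these two conditions give (4) for suitable constants. By Lemma 1 and a finite covering, common constants exist on any compact set of such pairs. For a family of programs, uniformity is a genuine hypothesis, similar to the uniform regularity of [9].

Throughout Sections IV and V, we set $\Lambda:=h+\rho h^2$ and assume

$$
\rho\ge25\rho_0,\qquad c\ge c_*:=\begin{cases}9h^2(\rho+1/\sigma),&P=1,\\ 4\Lambda^2/\sigma,&P\geq2.\end{cases} \tag{5}
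$$

In both cases $c\ge4\Lambda\ge4\sigma$.

### B. Convergence of the auxiliary inner loop

Fix a regular pair and let $Q=H+\rho A^\top A$. Let $B$ be the block upper triangular part of $Q$ with respect to the groups, including the diagonal blocks. The absolute row and column sums of $Q$ and $B$ are at most $\Lambda$. For $v\in E$, (4) gives

$$
\|v\|_Q^2:=\langle v,Qv\rangle\ge\sigma\|v\|^2+(\rho-\rho_0)\|Av\|^2. \tag{6}
$$

**Lemma 2.** *For all $u\in\mathbb R^n$ and $v\in E$, $\ |\langle Bu,v\rangle|\le\frac c4\|u\|^2+\frac14\|v\|_Q^2$.*

*Proof.* By Young's inequality, it suffices to show $\|B^\top v\|^2\le\frac c4\|v\|_Q^2$. For $P\ge2$, this follows from $\|B^\top v\|^2\le\Lambda^2\|v\|_Q^2/\sigma$. For $P=1$, we have $B=Q$, and (6) yields

$$
\|Qv\|^2\le2h^2\|v\|^2+2\rho^2h^2\|Av\|^2\le\big(2h^2/\sigma+\tfrac{25}{12}\rho h^2\big)\|v\|_Q^2.\qquad∎
$$

Let $K=\prod_jK_j$ be any closed box containing $0$, with $K_j=\{0\}$ for $j\in\mathcal I$ and $K_j=\mathbb R$ for $j\in\mathcal F$. Let $\nu\in\mathcal N_K(0)$. The auxiliary program minimises $\frac12\langle d,Hd\rangle-\langle\nu,d\rangle$ over $d\in K$, subject to $Ad=0$.

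For $b\in\mathbb R^n$, define the sweep $d^+=S_b(d)$ group by group through

$$
d^+=\pi_K\big(d-c^{-1}[(Q-B)d^++Bd+b]\big).
$$

Equivalently, $d^+\in K$ and

$$
\langle(cI-B)(d^+-d)+Qd^++b,\ d^+-v\rangle\le0\qquad\text{for all }v\in K. \tag{7}
$$

The starting point $d$ need not lie in $K$.

**Lemma 3 (Contraction of a sweep).** *With $q=(1+\sigma/c)^{-1/2}$,*

$$
\|S_b(d)-S_{b'}(d')\|\le q\|d-d'\|+\tfrac2c\|b-b'\|.
$$

*Proof.* Let $\delta=d-d'$ and $\delta^+=S_b(d)-S_{b'}(d')\in E$. Add the two inequalities (7), each tested at the other output, and apply Lemma 2. This gives

$$
\tfrac c2\|\delta^+\|^2+\tfrac34\|\delta^+\|_Q^2\le\tfrac c2\|\delta\|^2+\|b-b'\|\,\|\delta^+\|.
$$

The cases $b=b'$ and $\delta=0$ give the two terms of the claim, and the triangle inequality combines them. ∎

### C. Contraction for an arbitrary number of sweeps

On the auxiliary program, Algorithm 1 is the map $\Psi_M(d^0,y)=(d^M,y^+)$, where

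$$
d^l=S_{A^\top y-\nu}(d^{l-1}),\qquad y^+=y+\rho Ad^M.
$$

Introduce the norm

$$
\|(d,y)\|_M^2:=a\|d\|^2+\frac1\rho\|y\|^2,\qquad a:=\frac cM+\frac\sigma{96}.
$$

It does not depend on the KKT pair. Uniformly in $M$, it lies between $\underline m\|\cdot\|$ and $\overline m\|\cdot\|$, where $\underline m^2=\min\{\sigma/96,1/\rho\}$ and $\overline m^2=c+\sigma+1/\rho$. We put $\chi=\overline m/\underline m$.

**Lemma 4.** *There is $\kappa\in(0,1/8]$, depending only on $h,\sigma,\gamma,\rho_0$, such that for all $M\ge1$ and all $e=(d^0,y)$,*

$$
\|\Psi_M(e)\|_M\le\Big(1-\frac{2\kappa M}{M+c}\Big)\|e\|_M.
$$

*Proof.* Let $\phi(d)=\frac12\langle d,Qd\rangle+\langle A^\top y-\nu,d\rangle$ and $u^l=d^l-d^{l-1}$. For $v\in K$,

$$
\langle\nabla\phi(d^l),d^l-v\rangle=\phi(d^l)-\phi(v)+\tfrac12\|d^l-v\|_Q^2 .
$$

Hence (7) and Lemma 2 give the three-point inequality

$$
\phi(d^l)-\phi(v)+\tfrac14\|d^l-v\|_Q^2+\tfrac c4\|u^l\|^2\le\tfrac c2\big(\|d^{l-1}-v\|^2-\|d^l-v\|^2\big). \tag{8}
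$$

*Step 1: energy balance.* For $l\ge2$, the choice $v=d^{l-1}$ gives $\phi(d^l)+\frac{3c}4\|u^l\|^2\le\phi(d^{l-1})$. Therefore $\phi(d^l)\ge\phi(d^M)$ for $1\le l\le M$, and

$$
\sum_{l=1}^M\phi(d^l)\ge M\phi(d^M)+\frac{3c}4\sum_{l=1}^M(l-1)\|u^l\|^2.
$$

Define

$$
D_1=\frac1M\sum_{l=1}^M\|d^l\|_Q^2,\qquad D_2=\frac cM\sum_{l=1}^Ml\|u^l\|^2,\qquad D=D_1+D_2.
$$

Sum (8) with $v=0$ and use $3l-2\ge l$. This gives $2\phi(d^M)+\frac12D\le\frac cM(\|d^0\|^2-\|d^M\|^2)$. Since $\langle\nu,d^M\rangle\le0$, we also have

$$
2\phi(d^M)\ge\langle d^M,Hd^M\rangle+\tfrac1\rho\big(\|y^+\|^2-\|y\|^2\big).
$$

Consequently,

$$
\frac cM\|d^M\|^2+\frac1\rho\|y^+\|^2+\langle d^M,Hd^M\rangle+\frac D2\le\frac cM\|d^0\|^2+\frac1\rho\|y\|^2. \tag{9}
$$

*Step 2: the last sweep.* The Hessian term in (9) may be negative, and it involves only $d^M$. Let $l_0=\lfloor M/2\rfloor$, $N=M-l_0\ge M/2$ and $\check d=\frac1N\sum_{l>l_0}d^l$. Every $l>l_0$ satisfies $l\ge N$, so

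$$
c\|d^M-d^{l_0}\|^2\le cN\sum_{l>l_0}\|u^l\|^2\le MD_2. \tag{10}
$$

Summing (8) over $l>l_0$ with $v=d^M$ then gives $\sum_{l>l_0}\|d^l-d^M\|_Q^2\le2MD_2$. By convexity of $\|\cdot\|_Q^2$ on $E$,

$$
\|\check d-d^M\|_Q^2\le4D_2,\qquad\|\check d\|_Q^2\le2D_1,\qquad\text{and hence}\qquad\|d^M\|_Q^2\le6D. \tag{11}
$$

It follows from (4), (5) and (6) that

$$
\langle d^M,Hd^M\rangle\ge-\rho_0\|Ad^M\|^2\ge-\frac{6\rho_0}{\rho-\rho_0}D\ge-\frac D4,\qquad\|d^M\|^2\le\frac{6D}\sigma. \tag{12}
$$

*Step 3: the multiplier.* On $\mathcal F$ there is no projection and $\nu$ vanishes. Thus $[(cI-B)u^l+Qd^l+A^\top y]_{\mathcal F}=0$. Average over $l>l_0$ and substitute $A^\top y=A^\top y^+-(Q-H)d^M$ to obtain

$$
(A^\top y^+)_{\mathcal F}=-\Big[(cI-B)\frac{d^M-d^{l_0}}N+Q(\check d-d^M)+Hd^M\Big]_{\mathcal F}.
$$

We have $\|cI-B\|\le5c/4$. Moreover, $\|(Qv)_{\mathcal F}\|^2\le\Lambda\|v\|_Q^2$ for $v\in E$, because the principal submatrix of $Q$ on the complement of $\mathcal I$ is positive definite with norm at most $\Lambda$. By (4) and (10)–(12),

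$$
\gamma^2\|y^+\|^2\le\Big(\tfrac52\sqrt{c/M}+2\sqrt\Lambda+h\sqrt{6/\sigma}\Big)^2D\le17\Big(\frac cM+\Lambda+\frac{h^2}\sigma\Big)D. \tag{13}
$$

*Step 4: conclusion.* By (12), the last two terms on the left of (9) sum to at least $D/4$. Bound one half of this below using (12), and the other half using (13). This yields

$$
(1+\kappa_1)\,a\|d^M\|^2+(1+\kappa_2)\tfrac1\rho\|y^+\|^2\le\|e\|_M^2,
$$

$$
\kappa_1=\frac\sigma{96c/M+\sigma},\qquad\kappa_2=\frac{\rho\gamma^2}{136\,(c/M+h+\rho h^2+h^2/\sigma)}.
$$

Since $\rho\ge25\rho_0$, both numbers are at least $8\kappa M/(M+c)$ for some $\kappa\in(0,1/8]$ depending only on $h,\sigma,\gamma,\rho_0$. The claim follows from $(1+t)^{-1/2}\le1-t/4$ on $[0,1]$. ∎

**Lemma 5.** *There is $C$, depending only on $h,\sigma,\gamma,\rho_0$, such that*

$$
\|\Psi_M(e)\|\le C\big(\rho^{-1}+\rho e^{-\sigma M/(4c)}\big)\|e\|.
$$

*Proof.* Let $d^\infty\in K$ be the fixed point of $S_{A^\top y-\nu}$, and let $y^\infty=y+\rho Ad^\infty$. Inequality (7) with $v=0$ gives $\|d^\infty\|_Q^2\le-\langle y,Ad^\infty\rangle$. By (6), $\|Ad^\infty\|\le\|y\|/(\rho-\rho_0)$.

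The same inequality reads $\langle d^\infty,Hd^\infty\rangle\le-\langle y^\infty,Ad^\infty\rangle$. Also $(Hd^\infty+A^\top y^\infty)_{\mathcal F}=0$, so $\gamma\|y^\infty\|\le h\|d^\infty\|$. By (4),

$$
\sigma\|d^\infty\|^2\le\rho_0\|Ad^\infty\|^2+(h/\gamma)\|d^\infty\|\,\|Ad^\infty\|.
$$

Hence $\|(d^\infty,y^\infty)\|\le C'\|y\|/\rho$. Finally, Lemma 3 gives

$$
\|\Psi_M(e)-(d^\infty,y^\infty)\|\le(1+\rho h)q^M\|d^0-d^\infty\|,
$$

and $q\le e^{-\sigma/(4c)}$ because $\sigma\le c$. ∎

## V. Contraction of the primal-dual iterates

Lemmas 3–5 hold for every box $K$ and every normal vector $\nu$ of the stated form. This freedom allows the weights to be absorbed into the auxiliary program.

### A. Comparison with the auxiliary iteration

Given a regular pair $x^*$ and a weight $\omega$, take $\nu=\Omega\nu^*$ and $K_j=\omega_j(\mathcal Z_j-z_j^*)$ for $j\notin\mathcal I\cup\mathcal F$. Then $\nu\in\mathcal N_K(0)$. Let $\Psi_M$ be the corresponding map.

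**Lemma 6.** *There is $C_1$, depending only on the local constants, $\rho$ and $c$, with the following property. For every $\eta>0$ there are $\theta,r>0$, depending only on the same quantities and $\eta$, such that*

$$
\big\|\Omega(\Phi_M(w,s)-w^*)-\Psi_M(\Omega(w-w^*))\big\|\le C_1\big(\eta\|w-w^*\|_\omega+\|s-s^*\|_\omega\big)
$$

*for every $M\ge1$, every $\theta$-admissible $\omega$, and all $(w,s)$ with $\|(w,s)-x^*\|_{[\theta]}\le r$.*

*Proof.* Below, $C$ denotes constants depending only on the local constants, $\rho$ and $c$. We may assume that $\theta\le1$, and that $\eta\le1$ is small enough for

$$
q+2\eta/c\le\tfrac{1+q}2\,(1-2\eta/c),\qquad 2\eta/c\le\tfrac12. \tag{14}
$$

Let $g(x)=\nabla_zL_\rho(x)=F_z(z,\mu+\rho G(z,s),s)$. Then $g(x^*)=-\nu^*$, $\partial_zg(x^*)=Q$ and $\partial_\mu g(x^*)=A^\top$. Each $g_j$ depends only on the at most $\Delta^2$ components within distance two of $j$. By the chain rule, its partial derivatives are bounded and have a common modulus of continuity on a $\|\cdot\|_\infty$-ball around $x^*$. The bound, the modulus and the radius depend only on the local constants and $\rho$. After shrinking this ball, we have on it

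$$
|g_j(x)+\nu_j^*|\le2\Lambda\|z-z^*\|_\infty+C\|(\mu,s)-(\mu^*,s^*)\|_\infty. \tag{15}
$$

Let $z^l$ be the iterate after $l$ sweeps, and put

$$
d^l=\Omega(z^l-z^*),\qquad y=\Omega(\mu-\mu^*),\qquad\varsigma=\Omega(s-s^*),\qquad e=(d^0,y).
$$

*Step 1: one sweep.* Suppose $\|(z^{l-1},\mu,s)-x^*\|_\infty\le t$ with $t$ small, and let $t'=2(1+C/c)t$ with $C$ from (15). We have $z_j^*=\pi_{\mathcal Z_j}(z_j^*+\nu_j^*/c)$ and $2\Lambda\le c/2$. Induction over the groups therefore shows that the argument of each projection is within $t+t'/2+Ct/c=t'$ of $z_j^*+\nu_j^*/c$, and that each updated component is within $t'$ of $z_j^*$.

Choose $t$ so that $t'\le\epsilon\min\{1,1/c\}$. Then the projection returns $z_j^*$ for $j\in\mathcal I$, and it is inactive for $j\in\mathcal F$. In the scaled variables, all the projections are thus projections onto $K_j$.

At the point $x$ where $g_j$ is evaluated, the mean value theorem gives

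$$
\omega_j\big(g_j(x)+\nu_j^*\big)=\sum_{i:\,\operatorname{dist}(i,j)\le2}\frac{\omega_j}{\omega_i}\,\partial_ig_j(x')\;\omega_i(x_i-x_i^*)
$$

for some $x'\in[x^*,x]$. The ratios $\omega_j/\omega_i$ lie in $[e^{-2\theta},e^{2\theta}]$. For small $\theta$ and $t$, every coefficient in the sum is therefore within $\eta/\Delta^2$ of $\partial_ig_j(x^*)$. By Schur's test,

$$
d^l=S_{A^\top y-\nu+\xi^l}(d^{l-1}),\qquad\|\xi^l\|\le\eta\big(\|d^l\|+\|d^{l-1}\|+\|y\|\big)+C\|\varsigma\|. \tag{16}
$$

The same argument applied to $G$ gives

$$
\|\Omega G(z^l,s)-Ad^l\|\le\eta\|d^l\|+C\|\varsigma\|. \tag{17}
$$

*Step 2: all sweeps stay local.* Since $S_{-\nu}(0)=0$, Lemma 3 together with (14) and (16) gives

$$
\|d^l\|\le\tfrac{1+q}2\|d^{l-1}\|+C(\|y\|+\|\varsigma\|).
$$

As long as Step 1 has applied to all sweeps up to $l$, it follows that

$$
\|d^l\|\le C_2(\|e\|+\|\varsigma\|), \tag{18}
$$

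with $C_2\geq 1$ independent of $l$, $\eta$ and $\omega$. Using (18) with every weight $\omega^i$ gives $\|z^l-z^*\|_\infty\le2C_2r$. Take $r=t/(2C_2)$. By induction, Step 1 applies to every sweep.

*Step 3: comparison.* Let $\hat d^l$ be the auxiliary iterates started at $e$. Lemma 3, (16) and (18) give

$$
\|d^M-\hat d^M\|\le\frac2{c(1-q)}\max_l\|\xi^l\|\le C(\eta\|e\|+\|\varsigma\|).
$$

The dual components differ by $\rho\,\Omega G(z^M,s)-\rho A\hat d^M$. By (17) and (18), this obeys a bound of the same form. ∎

Write $\|w\|_{M,\omega}:=\|\Omega w\|_M$ and

$$
\beta_w:=1-\frac{\kappa M}{M+c}.
$$

**Proposition 1.** *There are $\theta,r,C_3>0$ depending only on the local constants, $\rho$ and $c$, and $C_0$ depending only on the local constants, such that the following holds. If $x^*$ is regular and $\|(w,s)-x^*\|_{[\theta]}\le r$, then for every $M\ge1$ and every $\theta$-admissible $\omega$,*

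$$
\|\Phi_M(w,s)-w^*\|_{M,\omega}\le\beta_w\|w-w^*\|_{M,\omega}+C_3\|s-s^*\|_\omega, \tag{19}
$$

$$
\|\Phi_M(w,s^*)-w^*\|_\omega\le C_0\big(\rho^{-1}+\rho e^{-\sigma M/(4c)}\big)\|w-w^*\|_\omega. \tag{20}
$$

*Proof.* In Lemma 6, choose $\eta$ such that $C_1\eta\chi\le\kappa/(1+c)$ and $C_1\eta\le1/\rho$. Since $M/(M+c)\ge1/(1+c)$, Lemma 4 gives (19). Lemma 5 gives (20). ∎

The statement remains true when $\theta$ or $r$ is decreased.

### B. Existence and uniqueness of KKT points

The next lemma plays the role of Robinson's implicit function theorem [16], with radii that do not depend on the dimension.

**Lemma 7.** *There are $\theta_1,r_1,\delta_1,\lambda>0$, depending only on the local constants, with the following property. If $x^*$ is regular and $\|s-s^*\|_{[\theta_1]}\le r_1$, there is exactly one KKT point $w'$ at $s$ with $\|w'-w^*\|_{[\theta_1]}\le\delta_1$. For every $\theta_1$-admissible $\omega$, it satisfies*

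$$
\|w'-w^*\|_\omega\le\lambda\|s-s^*\|_\omega. \tag{21}
$$

*Proof.* KKT points do not depend on the algorithm. We may therefore use Proposition 1 with $M=P=1$, with $\epsilon,\sigma,\gamma$ halved, and with the smallest $\rho$ and $c$ allowed by (5). Denote the resulting constants by $\theta_1,r,\beta_w,C_3$. Set

$$
\lambda=\frac{C_3}{\underline m(1-\beta_w)},\qquad\delta_1=\min\{r/2,t_0\},\qquad r_1=\frac{\delta_1}{1+\lambda}.
$$

Let $\mathcal W$ be the set of $w$ that satisfy

$$
\|w-w^*\|_{1,\omega}\le\frac{C_3}{1-\beta_w}\|s-s^*\|_\omega\quad\text{for all $\theta_1$-admissible }\omega .
$$

It is non-empty, compact and convex. Its points satisfy (21), and hence $\|(w,s)-x^*\|_{[\theta_1]}\le\delta_1$. By (19), $\Phi_1(\cdot,s)$ maps $\mathcal W$ into itself, so Brouwer's theorem gives a fixed point $w'$. The dual update forces $G(z',s)=0$, and the primal update then forces $-F_z(w',s)\in\mathcal N_{\mathcal Z}(z')$.

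By Lemma 1, $(w',s)$ is regular with the halved constants. Any other KKT point $w''$ in the stated ball is a fixed point within distance $2\delta_1\le r$ of $w'$. Inequality (19) at $(w',s)$ then gives $w''=w'$. ∎

Given $(w_0^*,s_0)$ and sufficiently small parameter changes, let $w_{k+1}^*$ be the point obtained from $(w_k^*,s_k)$ by Lemma 7.

**Assumption 2.** All pairs $(w_k^*,s_k)$ are regular with the same local constants.

### C. The contraction inequality

**Theorem 1 (Contraction).** *Let Assumptions 1 and 2 hold, and let $\rho$ and $c$ satisfy (5). There are $\kappa,\lambda,C_0>0$ depending only on the local constants, and $\theta,r>0$ depending only on the local constants, $\rho$ and $c$, such that the following holds for every $M\ge1$. If*

$$
\|\bar w_k-w_k^*\|_{[\theta]}\le r\qquad\text{and}\qquad\|s_{k+1}-s_k\|_{[\theta]}\le r,
$$

*then, for every $\theta$-admissible weight $\omega$,*

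$$
\|\bar w_{k+1}-w_{k+1}^*\|_{M,\omega}\le\Big(1-\frac{\kappa M}{M+c}\Big)\Big(\|\bar w_k-w_k^*\|_{M,\omega}+\lambda\overline m\,\|s_{k+1}-s_k\|_\omega\Big) \tag{22}
$$

*and*

$$
\|\bar w_{k+1}-w_{k+1}^*\|_\omega\le C_0\Big(\frac1\rho+\rho e^{-\sigma M/(4c)}\Big)\Big(\|\bar w_k-w_k^*\|_\omega+\lambda\|s_{k+1}-s_k\|_\omega\Big). \tag{23}
$$

*Proof.* Take $\theta$ no larger than $\theta_1$ and the value in Proposition 1. Take $r\le r_1$ such that $(1+\lambda)r$ is at most the radius in Proposition 1. By (21), $\|\bar w_k-w_{k+1}^*\|_{[\theta]}\le(1+\lambda)r$. Apply Proposition 1 at the pair $(w_{k+1}^*,s_{k+1})$, with $w=\bar w_k$ and $s=s_{k+1}$. Then bound $\bar w_k-w^*_{k+1}$ by the triangle inequality and (21). ∎

**Remark 3.** By (2), the hypotheses hold whenever the errors are small in the Euclidean norm. With constant weights, (23) is the inequality of [1] with $M^{-\psi}$ replaced by an exponential. Inequality (22) is a strict contraction already for $M=1$.

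**Corollary 1 (Component-wise tracking).** *In the setting of Theorem 1, let*

$$
r'=\frac r{\chi\,(1+\lambda(1+c)/\kappa)}.
$$

*Suppose that $\|\bar w_0-w_0^*\|_{[\theta]}\le r'$ and $\|s_{k+1}-s_k\|_{[\theta]}\le r'$ for all $k$. Then, for all $M\ge1$, all $k$ and every component $i$,*

$$
|(\bar w_k-w_k^*)_i|\le\chi\beta_w^k\|\bar w_0-w_0^*\|_{\omega^i}+\chi\lambda\sum_{t=0}^{k-1}\beta_w^{k-t}\|s_{t+1}-s_t\|_{\omega^i}. \tag{24}
$$

*In particular, if the initial error and all parameter changes are at most $r'/\Gamma(\theta)$ in every component, then*

$$
\|\bar w_k-w_k^*\|_\infty\le\chi\Gamma(\theta)\Big(\beta_w^k\|\bar w_0-w_0^*\|_\infty+\frac\lambda{1-\beta_w}\sup_t\|s_{t+1}-s_t\|_\infty\Big). \tag{25}
$$

*Proof.* Suppose that the hypotheses of Theorem 1 hold at times $0,\dots,k-1$. Iterating (22) bounds $\|\bar w_k-w_k^*\|_{\omega^i}$ by the right-hand side of (24), for every vertex $i$. Since $1-\beta_w\ge\kappa/(1+c)$, this bound is at most $r$. The hypotheses therefore hold at time $k$, and (24) follows by induction. Inequality (25) follows from (2). ∎

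## VI. Computational considerations

By (24), a change of $s_j$ at time $t$ contributes to the error bound for component $i$ at time $k$ with a factor of order $\beta_w^{k-t}e^{-\theta\operatorname{dist}(i,j)}$. On graphs of polynomial growth, every constant in (25) is independent of the number of agents and of the horizon. One sweep per instant then suffices, even if all parameters change simultaneously by a fixed small amount.

In the neighbourhood used in Lemma 6, the Hessian of $L_\rho$ has norm at most $2\Lambda\le c/2$. The coefficient $c$ thus passes the backtracking test of [1] for every regularisation coefficient up to $c/2$.

The order of $1-\beta_w$ in $M/c$ is optimal. Indeed, for the unconstrained cost $\sigma z^2/2$, the exact factor is $(1-\sigma/c)^M\ge1-\sigma M/c$.

## VII. Examples

### A. The step-size condition

Three-block ADMM may diverge [14], and examples of divergence with large proximal terms are given in [15]. The next result shows that no fixed number of sweeps removes this effect.

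**Proposition 2.** *Fix $M\ge1$ and $0<\alpha<1/(12M)$. Let $P=n=3$, $\mathcal Z=\mathbb R^3$, $J=0$ and $G=Az-s$, with $A=(\mathbf1\mathbf1^\top+\delta I)^{1/2}$. For all sufficiently small $\delta>0$ and every $\rho>0$, the KKT point at $s=0$ is an unstable fixed point of Algorithm 1 with $c=\alpha\rho/\delta$.*

*Proof.* Let $c'=\alpha/\delta$, $v=A^{-1}\mu/\rho$ and $T=I-(c'I+L)^{-1}A^2$, where $L$ is the strictly lower triangular part of $A^2$. The iteration is

$$
v^+=T^M(z+v),\qquad z^+=v^+-v.
$$

If $1-\tau$ is an eigenvalue of $T$ and $\zeta=(1-\tau)^M$, the iteration therefore has the eigenvalues $\zeta\pm\mathrm i\sqrt{\zeta(1-\zeta)}$.

With $b=\delta-\tau c'$, direct expansion gives

$$
\det\big(A^2-\tau(c'I+L)\big)=b^3+3b^2+3b\tau+\tau^2.
$$

This vanishes if $b=\tau f$ and $\tau f^3+3f^2+3f+1=0$. The latter equation has an analytic solution $f(\tau)$ with $f(0)=f_0:=-\frac12+\frac{\mathrm i}{2\sqrt3}$. Substitute $\tau=\delta^2u$ into $\delta=\tau(c'+f(\tau))$ to get $1=u(\alpha+\delta f(\delta^2u))$. The implicit function theorem yields

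$$
\tau=\frac{\delta^2}\alpha\Big(1-\frac{\delta f_0}\alpha+O(\delta^2)\Big).
$$

With $p=\sqrt{M/\alpha}$, one eigenvalue of the iteration is thus

$$
1+\mathrm ip\delta-p^2\delta^2-\mathrm ip\delta^2\frac{f_0}{2\alpha}+O(\delta^3).
$$

Its squared modulus is

$$
1+p\delta^2\Big(\frac1{2\sqrt3\,\alpha}-p\Big)+O(\delta^3),
$$

which exceeds one for small $\delta$ because $\alpha<1/(12M)$. ∎

For $\rho=1$, this example is regular with $\rho_0=1/25$, $\sigma=\delta/25$ and bounded $\Lambda$. Hence $c_*$ is of order $1/\delta$. For $P=3$, the threshold $4\Lambda^2/\sigma$ is therefore sharp up to a factor depending only on $M$. Moreover, the unstable $c$ exceeds the Lipschitz constant $\rho(3+\delta)$ of $\nabla_zL_\rho$ by an arbitrarily large factor, so backtracking would accept it.

### B. The growth of the graph

Inequalities (22)–(24) hold on every graph of bounded degree. In contrast, a size-independent form of (25) needs a restriction on growth.

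Let $W$ be the adjacency matrix of the ball of radius $R$ in the 3-regular tree. Consider the unconstrained cost $J=\frac12z^\top Hz-s^\top z$ with $H=I-0.35\,W$. Since $\|W\|\le2\sqrt2$, we have $H\succeq0.01\,I$. Assumptions 1 and 2 thus hold with constants independent of $R$.

Start from $\bar z_0=z_0^*=0$ and $s_0=0$, and let $s_1=\delta\mathbf1$ for any $\delta>0$. There are $3^t$ walks of length $t\le R$ from the root. By the Neumann series, the root component of $z_1^*=\delta H^{-1}\mathbf1$ is at least $\delta\sum_{t=0}^R1.05^t$. For $P=1$ and fixed $M$ and $c$, however, $\|\bar z_1\|_\infty$ is bounded independently of $R$. Hence $\|\bar z_1-z_1^*\|_\infty\to\infty$ as $R\to\infty$.

## VIII. Conclusion

With a suitable fixed step-size, the decomposition scheme of [1] has been shown to contract locally for every number of sweeps, without polynomial data or strict complementarity. The rate depends only on local constants and on the algorithm's parameters. On graphs of polynomial growth, the tracking guarantee is component-wise and independent of the size of the program. Programs with non-unique multipliers are not covered. Closed-loop stability has not been addressed either, although (22) is the type of estimate used for that purpose in [18].
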